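\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dC}{\mathbb{C}}\newcommand{\dN}{\mathbb{N}}
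\newcommand{\dR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\edex}{\hfill$\circ$}

\title[Artin's Theorem for Weyl Algebras]{Artin's Theorem for Stably Positive Elements of Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert's 17th problem for the Weyl algebra $\cW(d)$ is studied for arbitrary $d$. An element is called stably positive if, in the Schr\"odinger representation, it dominates a small multiple of each of its derivatives. For every such element $c$ it is proved that $s^*cs$ is a sum of hermitian squares for some $s\neq0$. No ellipticity is assumed. The theorem covers almost all nonnegative elements with any prescribed principal symbol, the anti-Wick quantizations of all nonnegative polynomials, and every nonnegative element after an arbitrarily small perturbation of lower order. The squares can be taken from an algebra of fractions which acts on the Schwartz space, and this yields an algebraic description of the positive cone of the Schr\"odinger representation. The proof reduces the problem to the commutative theorem of Artin by means of an induced module.
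\end{abstract}

\maketitle

\section{Introduction}

Positivity in a $*$-algebra can be defined algebraically, by sums of squares, or analytically, by well-behaved representations. For polynomials the two notions are reconciled by Artin's solution of Hilbert's 17th problem \cite{artin}. For the Weyl algebra $\cW=\cW(d)$ they differ even on polynomials in the number operator, and this difference governs the theory of induced representations of Y.~Savchuk and K.~Schm\"udgen \cite{ss1}. These authors asked whether denominators remove it (\cite{ss2}, Problem 1; see also \cite{s3}, Section 4.1). If $c\in\cW$ is nonnegative in the Schr\"odinger representation, is it true that
\begin{gather}\label{eq_artin}
s^*cs\in\sum\cW^2\quad\mbox{for some}\ s\in\cW,\ s\neq0\,?
\end{gather}

The basic result in this direction is the strict Positivstellensatz of Schm\"udgen \cite{s2}, see also \cite{cim}. It concerns strictly positive elements of degree $2m$ which are elliptic, that is, whose principal symbol vanishes only at the origin. It gives (\ref{eq_artin}) for even $m$ and a weaker identity for odd $m$. A multi-graded variant for $d=1$ is proved in \cite{s4}. To bring a general nonnegative element of degree $2m$ within reach of \cite{s2} one has to add $\varepsilon(1+N)^m$, where $N$ is the number operator, and so to change its principal symbol. Perturbations of still higher degree are used in \cite{nav}.

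The aim of this paper is to treat arbitrarily degenerate principal symbols in all dimensions. We call a nonzero hermitian element $c$ \textit{stably positive} if there is a $\delta>0$ such that $c\pm\delta\partial^\beta c$ is nonnegative for each derivative $\partial^\beta c$. Our main result (Theorem \ref{thm_main}) is that \textit{(\ref{eq_artin}) holds for every stably positive element}. In particular it holds for
\begin{enumerate}
\item[$(a)$] $c+\varepsilon(1+N)^{m-1}$, where $c$ is any nonnegative element of degree at most $2m$ and $\varepsilon>0$,
\item[$(b)$] every relative interior point of the convex set of nonnegative elements with a prescribed principal symbol,
\item[$(c)$] the anti-Wick quantization of every nonnegative polynomial.
\end{enumerate}
The identity (\ref{eq_artin}) alone does not imply that $c$ is nonnegative (\cite{s3}, Section 4.1). We therefore prove more: $c$ is a sum of squares in an algebra of fractions $\cA$ which acts on the Schwartz space. With this algebra, $(a)$ becomes a necessary and sufficient condition for positivity (Theorem \ref{thm_char}).

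We do not decide (\ref{eq_artin}) for all nonnegative elements. What remains is a part of the relative boundary in $(b)$, and Example \ref{exam_boundary} shows that the denominators of $\cA$ do not suffice there. Also, our denominators depend on those of Artin's theorem and are less explicit than those of \cite{s2}.

The following example indicates the difficulty and the method.

\begin{exam}\label{exam_intro}
Let $c\in\cW(2)$ be the anti-Wick quantization of the Motzkin form
$$f=q_1^4q_2^2+q_1^2q_2^4+p_1^6-3q_1^2q_2^2p_1^2 .$$
Then $c$ is nonnegative and has principal symbol $f$. Since $f$ is not a sum of squares of polynomials, $c\notin\sum\cW^2$. Since $f$ has nontrivial zeros, \cite{s2} does not apply. Near these zeros the lower order terms of $c$ matter, and they do not commute.

Write $x_j$ for the generators of $\cW$, adjoin central variables $z_j$, and put $\xi_j=x_j-z_j$. The $\xi_j$ satisfy the same relations as the $x_j$. Let them act in the Schr\"odinger representation. For each real value of $z$ the operator $c(z+\xi)$ is then unitarily equivalent to $c$. Thus $c$ has become a nonnegative operator-valued polynomial in \textit{commuting} variables, to which Artin's theorem applies. Our task is to realize the splitting $x=z+\xi$ for an abstract positive functional on fractions, which may live entirely at infinity. \edex
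\end{exam}

The use of bounded fractions together with a separation theorem comes from \cite{pv} and \cite{s2}. The splitting $x=z+\xi$ was suggested by Rieffel's deformations \cite{rief}, by Werner's phase space convolutions \cite{wer} and by continuous variable teleportation \cite{bk}. No results of these three papers are used.

The paper proceeds as follows. The algebra $\cA$ is introduced in Section \ref{sect_frac}. In Section \ref{sect_ind} we induce a module from a positive functional and show that the variables $z_j$ have a bounded functional calculus on it. This is the analytic core of the proof. In Section \ref{sect_arch} we deduce a Positivstellensatz for matrices with an arbitrary translation invariant weight. The main theorem is proved in Section \ref{sect_stable}, and Section \ref{sect_appl} contains the applications.

It remains to fix some notation. The algebra $\cW$ has hermitian generators $(x_1,\dots,x_{2d})=(q_1,\dots,q_d,p_1,\dots,p_d)$ and relations $[x_j,x_k]=i\omega_{jk}$, where $\omega$ is the standard symplectic matrix. Its Schr\"odinger representation $\pi_0$ acts on $\cS=\cS(\dR^d)$. We put $N=\frac12\sum_jx_j^2-\frac d2$ and
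$$\cW_+=\{c\in\cW:\ \langle\pi_0(c)\varphi,\varphi\rangle\geq0\ \mbox{for all}\ \varphi\in\cS\}.$$
For a $*$-algebra $\cB$, the set of finite sums of elements $b^*b$ is denoted by $\sum\cB^2$. A product of linear subspaces always means the linear span of the products of their elements.

Let $\dC[v]=\dC[v_1,\dots,v_{2d}]$. If $F\in\dC[v]$ and $y$ is a $2d$-tuple of elements of an algebra, then $F(y)$ is defined by symmetric ordering, and $y^\beta$ is the symmetrized monomial. The map $F\mapsto F(x)$ is a linear bijection of $\dC[v]$ onto $\cW$ with $F(x)^*=\overline F(x)$. We call $F$ the \textit{symbol} of $F(x)$. For $u\in\dR^{2d}$ let $\tau_u$ be the translation $F\mapsto F(\cdot+u)$ and also the $*$-automorphism $x_j\mapsto x_j+u_j$ of $\cW$. It is implemented in $\pi_0$ by a Weyl operator $V_u$, so $\tau_u(\cW_+)=\cW_+$. On any algebra containing $\cW$ as a unital subalgebra we define commuting inner derivations $\partial_k$ by $\ad x_j=i\sum_k\omega_{jk}\partial_k$. Then $\partial_k(F(x))=(\partial_kF)(x)$. For the Weyl calculus, the Stone--von Neumann theorem and the Bargmann space we refer to \cite{fol}, and for unbounded representations to \cite{s1}.

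\section{Invariant spaces and an algebra of fractions}\label{sect_frac}

Three formulas of the Weyl calculus will be used. They follow by comparing coefficients in the formal series $e^{a\cdot x}$. If each entry of a tuple $y$ commutes with each entry of a tuple $y'$, then
\begin{gather}\label{eq_taylor}
F(y+y')=\sum_\beta\frac1{\beta!}(\partial^\beta F)(y)\,y'^{\,\beta}.
\end{gather}
If $y$ is an element of an algebra containing $\cW$, then
\begin{gather}\label{eq_comm}
F(x)y=\sum_\beta\frac1{\beta!}(\ad x)^\beta(y)\,(\partial^\beta F)(x),\qquad
yF(x)=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}(\partial^\beta F)(x)\,(\ad x)^\beta(y).
\end{gather}
Finally, the symbol of $F(x)F'(x)$ is obtained by applying $\exp(\frac i2\sum\omega_{jk}\partial_j\otimes\partial_k)$ to $F\otimes F'$ and multiplying out.

\begin{defn}
An \textit{invariant space} is a finite-dimensional subspace $\fk\neq\{0\}$ of $\dC[v]$ which is stable under complex conjugation and under all $\partial_j$. A \textit{frame} of $\fk$ is a finite family $k=(k_a)$ of real polynomials spanning $\fk$. For a frame $k$ we put
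$$H_k=\sum_ak_a^2\in\dC[v],\qquad \sigma_k=\sum_ak_a(x)^2\in\cW.$$
\end{defn}

An invariant space contains $1$ and is stable under translations. If $F\neq0$ is real, its derivatives span an invariant space $\fv(F)$, which is also the span of its translates. Sums and products of invariant spaces are invariant. If $k$ and $l$ are frames of $\fk$ and $\fl$, then $(k_al_b)$ is a frame of $\fk\fl$ and its sum of squares is $H_kH_l$. The exponential operator above is bijective on $\fk\otimes\fl$, so that
\begin{gather}\label{eq_prod}
\fk(x)\fl(x)=(\fk\fl)(x)=\fl(x)\fk(x).
\end{gather}
Inside a noncommutative algebra we may therefore write $\fk$ for $\fk(x)$.

\begin{defn}
Let $\cA$ be the universal $*$-algebra obtained from $\cW$ by adjoining inverses of the elements $\sigma_k$, for all frames $k$ of all invariant spaces. Let $\cX$ be its subalgebra generated by all elements $k_a(x)\sigma_k^{-1}k_b(x)$.
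\end{defn}

The translate of a frame is a frame of the same space. Hence $\tau_u$ extends to a $*$-automorphism of $\cA$.

\begin{prop}\label{prop_A}
The embedding of $\cW$ into its skew field of fractions extends to a $*$-homomorphism of $\cA$. The representation $\pi_0$ extends to a $*$-representation of $\cA$ on $\cS$.
\end{prop}
\pf Since $1$ is a linear combination of the $k_a$, the operator $\pi_0(\sigma_k)$ is bounded below by a positive constant. In particular $\sigma_k\neq0$, which gives the first assertion. For the second we must show that $\pi_0(\sigma_k)\cS=\cS$.

Let $\cD\subseteq L^2(\dR^d)$ be the completion of $\cS$ in the norm $(\sum_a\norm{\pi_0(k_a(x))\varphi}^2)^{1/2}$. The forms
$$s_u(\varphi,\psi)=\sum_a\langle\pi_0(\tau_uk_a(x))\varphi,\pi_0(\tau_uk_a(x))\psi\rangle$$
are equivalent scalar products on $\cD$, and they depend polynomially on $u$. Let $f\in\cS$ and define $\varphi_u\in\cD$ by $s_u(\varphi_u,\cdot)=\langle V_uf,\cdot\rangle$. Then $\varphi_u$ depends smoothly on $u$. Since $s_u(V_u\varphi,V_u\psi)=s_0(\varphi,\psi)$, we have $\varphi_u=V_u\varphi_0$. So $\varphi_0$ is a smooth vector for the Weyl operators, that is, $\varphi_0\in\cS$, and $\pi_0(\sigma_k)\varphi_0=f$. \epf

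For $b\in\cX$ let $\norm b$ be the supremum of $\norm{\pi(b)}$ over all $*$-representations $\pi$ of $\cX$. For an invariant space $\fk$ put $\cX_\fk=\{y\in\cA:\ y\fk\subseteq\cX\}$.

\begin{lemma}\label{lemma_X}
\begin{enumerate}
\item[$(i)$] $\cX$ is a unital $*$-algebra which is stable under all $\tau_u$ and $\partial_j$. For each $b\in\cX$ there is a $\lambda>0$ with $\lambda-b^*b\in\sum\cX^2$. In particular $\norm b<\infty$.
\item[$(ii)$] For $b\in\cX$ the map $u\mapsto\tau_ub$ is smooth for $\norm\cdot$, with partial derivatives $\tau_u\partial_jb$.
\item[$(iii)$] We have $\fk\cX=\cX\fk$ and $\cX_\fk=\{y\in\cA:\ \fk y\subseteq\cX\}$. The space $\cX_\fk$ is stable under the involution and all $\partial_j$. If $k$ is a frame of $\fk$, then the elements $w_a=k_a(x)\sigma_k^{-1}$ lie in $\cX_\fk$ and $\sum_ak_a(x)w_a=1$.
\end{enumerate}
\end{lemma}
\pf Regard a frame as a column $k$ with entries $k_a(x)$ and put $R=k\sigma_k^{-1}k^T$.

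$(i)$: The frame $(1)$ gives the unit. Stability under the involution and $\tau_u$ is clear. Stability under $\partial_j$ follows from $\partial_j(\sigma_k^{-1})=-\sigma_k^{-1}(\partial_j\sigma_k)\sigma_k^{-1}$ and $\partial_j\sigma_k\in\fk\fk$. The elements $b$ for which a number $\lambda$ exists form a subalgebra. It contains the entries of $R$, because $R=R^*=R^2$.

$(ii)$: The seminorm is $\tau$-invariant, so it suffices to prove
$$\norm{\tau_ub-b-\textstyle\sum_ju_j\partial_jb}=O(|u|^2).$$
This property passes to sums and products. Choose a real polynomial matrix $m(u)$ with $m(0)=I$ and $\tau_uk=m(u)k$, and put $n(u)=m(u)^Tm(u)-I$. The matrix $R_u=k(\tau_u\sigma_k)^{-1}k^T$ has entries in $\cX$ and satisfies $R_u=R-R_un(u)R$. Hence it is bounded near $u=0$, and $R_u=R-Rn(u)R+O(|u|^2)$. The linear term of $\tau_uR=m(u)R_um(u)^T$ is therefore the one given by the Leibniz rule.

$(iii)$: The first equality follows from (\ref{eq_comm}) and $(i)$. By the Leibniz rule, the two sets $\{y:y\fk\subseteq\cX\}$ and $\{y:\fk y\subseteq\cX\}$ are stable under all $\partial_j$. So they coincide by (\ref{eq_comm}). The rest is immediate. \epf

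\section{The induced module}\label{sect_ind}

In this section we fix $r\in\dN$ and an invariant space $\fg$ with a frame $g=(g_c)$. Elements of $\cA^r$ are rows, and $E_1,\dots,E_r$ are the unit rows. Put
$$\cM=(\cX\fg)^r,\qquad \cL=\cM^*\cM\subseteq M_r(\cA),$$
and let $\cQ$ be the cone of finite sums of matrices $Y^*Y$ with $Y\in\cM$. \textit{Throughout the section $L$ is a linear functional on $\cL$ which is nonnegative on $\cQ$.}

Let $\cH$ be the Hilbert space obtained from $\cM$ with the form $\langle Y,Y'\rangle=L(Y'^*Y)$, and let $[Y]$ be the class of $Y$. By Lemma \ref{lemma_X}, $\cX$ acts on $\cH$ by bounded operators, and for $Y\in\cM$ the map $u\mapsto[\tau_uY]$ is smooth with partial derivatives $[\tau_u\partial_jY]$. For an invariant space $\fk$ we define
$$\cM_\fk=\{Y\in\cA^r:\ \fk Y\subseteq\cM\},\qquad \cT_\fk=\cM_\fk\otimes C_c^\infty(\dR^{2d}),\qquad\cT=\cM\otimes C_c^\infty(\dR^{2d}).$$
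The space $\cM_\fk$ is contained in $\cM$ and is stable under $\cX$, $\tau_u$ and $\partial_j$. Lemma \ref{lemma_X}$(iii)$ and (\ref{eq_prod}) give
\begin{gather}\label{eq_orders}
\fk\,\cM_{\fk\fl}\subseteq\cM_\fl,\qquad \cX_\fk\,\cM_\fl\subseteq\cM_{\fk\fl}.
\end{gather}

Let $\cB=\cA[z_1,\dots,z_{2d}]$, where the $z_j$ are central and hermitian. Put $\xi_j=x_j-z_j$ and let $\cE$ be the algebra generated by the $\xi_j$. Since $[\xi_j,y]=[x_j,y]$ for $y\in\cA$, we have $\cE\cX=\cX\cE$, $\cE\cX_\fk=\cX_\fk\cE$ and $\cE\fk=\fk\cE$. By (\ref{eq_taylor}),
\begin{gather}\label{eq_split}
F(x)=\sum_\beta\frac1{\beta!}(\partial^\beta F)(z)\,\xi^\beta .
\end{gather}
Induction on the degree of $F$ shows that $F(z)\in\fk\cE$ for $F\in\fk$.

The symmetric differential operators $D_j=i\sum_k\omega_{jk}\,\partial/\partial u_k+u_j/2$ on $\dR^{2d}$ satisfy $[D_j,D_k]=i\omega_{jk}$. They generate the Weyl operators
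$$(U_a\psi)(u)=e^{\frac i2a\cdot\omega u}\psi(u+a),\qquad a\in\dR^{2d},$$
and $U_aD_jU_a^{-1}=D_j+a_j$. We let $\cA$ act on $\cA^r\otimes C_c^\infty(\dR^{2d})$ by left multiplication and define
$$z_j(Y\otimes f)=Yx_j\otimes f-Y\otimes D_jf,\qquad U_a(Y\otimes f)=\tau_aY\otimes U_af.$$
Right multiplications have commutators $-i\omega_{jk}$, so the operators $z_j$ commute with each other. They also commute with $\cA$ and with all $U_a$. Thus we have a $\cB$-module, and
$$\xi_j(Y\otimes f)=[x_j,Y]\otimes f+Y\otimes D_jf.$$
Each $\cT_\fk$ is stable under $\cE$, $\cX$ and $U_a$. By (\ref{eq_orders}), $F(z)$ maps $\cT_{\fk\fl}$ into $\cT_\fl$ for $F\in\fk$.

Now let $\cK=L^2(\dR^{2d};\cH)$. We define a linear map $T\mapsto[T]$ from $\cT$ to $\cK$ and a linear functional $\Lambda$ on $\cL\otimes C_c^\infty(\dR^{2d})$ by
$$[Y\otimes f](u)=f(u)[\tau_uY],\qquad \Lambda(A\otimes f)=\int L(\tau_uA)f(u)\,du.$$
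With the convention $(Y'\otimes f')^*(Y\otimes f)=Y'^*Y\otimes\overline{f'}f$ we have $\langle[T],[T']\rangle=\Lambda(T'^*T)$. The functions $[T]$ are smooth and compactly supported. They are dense in $\cK$, as one sees by a partition of unity, since $[\tau_{-u_0}Y\otimes f]$ is close to $f\cdot[Y]$ when $f$ is supported near $u_0$. For $b\in\cX$ let $\rho(b)$ be the bounded operator of multiplication by $u\mapsto\tau_ub$ on $\cK$. From the definitions we obtain
\begin{gather}\label{eq_cov}
[\xi_jT]=D_j[T],\quad [bT]=\rho(b)[T],\quad [U_aT]=U_a[T],\quad U_a\rho(b)U_a^{-1}=\rho(\tau_ab).
\end{gather}

The elements $z_j$ need not map $\cT$ into itself, so they do not define operators on $\cK$. The next lemma takes the place of their symmetry.

\begin{lemma}\label{lemma_sym}
If $S,S'\in\fk\cE$ and $T,T'\in\cT_\fk$, then $\langle[ST],[S'T']\rangle=\Lambda(T'^*(S'^*ST))$. In particular, the left hand side depends on $S$ and $S'$ only through $S'^*S$.
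\end{lemma}
\pf We may assume $S'=PF(x)$ with $P\in\cE$ and $F\in\fk$. Both $ST$ and $F(x)T'$ lie in $\cT$. By (\ref{eq_cov}) and the symmetry of the $D_j$, the left hand side equals
$$\langle[P^*ST],[F(x)T']\rangle=\Lambda(T'^*F(x)^*P^*ST).$$
\epf

\begin{lemma}\label{lemma_dense}
Let $k$ be a frame of $\fk$. Then $[H_k(z)\cT_{\fk\fk}]$ is dense in $\cK$.
\end{lemma}
\pf Let $\cK^\infty$ be the space of smooth vectors for the Weyl operators $U_a$. It is stable under the $D_j$, and also under $\rho(\cX)$ by (\ref{eq_cov}) and Lemma \ref{lemma_X}$(ii)$. So each element $P$ of the $*$-algebra $\cP=\cX\cE$ defines an operator $\widetilde P$ on $\cK^\infty$ such that
$$\langle\widetilde P\psi,[T]\rangle=\langle\psi,[P^*T]\rangle,\qquad \psi\in\cK^\infty,\ T\in\cT.$$
This equation determines $\widetilde P$, and it shows that $P\mapsto\widetilde P$ is a $*$-representation of $\cP$.

Take $w_a\in\cX_\fk$ with $\sum_ak_a(x)w_a=1$. By (\ref{eq_split}) there are $P_{ba}\in\cE$ with $k_a(x)=\sum_bk_b(z)P_{ba}$. Put
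$$J_b=\sum_aP_{ba}w_a\in\cE\cX_\fk,\qquad m_{ab}=k_a(z)J_b\in\fk\cE\cX_\fk\subseteq\cP.$$
Then $\sum_bm_{bb}=1$. Since the $z_j$ are central,
$$S:=\sum_{a,b}m_{ab}^*m_{ab}=H_k(z)\sum_bJ_b^*J_b .$$
By (\ref{eq_orders}), $J_b^*J_b$ maps $\cT$ into $\cT_{\fk\fk}$. Hence $S\cT\subseteq H_k(z)\cT_{\fk\fk}$.

Let $\cG$ be the orthogonal complement of $[H_k(z)\cT_{\fk\fk}]$. It is invariant under all $U_a$, so $\cG\cap\cK^\infty$ is dense in $\cG$. If $\psi\in\cG\cap\cK^\infty$, then $\langle\widetilde S\psi,[T]\rangle=\langle\psi,[ST]\rangle=0$ for all $T\in\cT$. Thus $\widetilde S\psi=0$ and $\sum_{a,b}\norm{\widetilde m_{ab}\psi}^2=0$. It follows that $\psi=\sum_b\widetilde m_{bb}\psi=0$. \epf

Let $\cC$ be the set of rational functions $F/H_k$, where $k$ is a frame of some invariant space $\fk$ and $F\in\fk\fk$. By taking product frames we see that $\cC$ is a commutative unital $*$-algebra.

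\begin{prop}\label{prop_calc}
There is a unital $*$-homomorphism $\Theta$ of $\cC$ into the bounded operators on $\cK$ such that
\begin{gather}\label{eq_theta}
\Theta(F/H_k)[H_k(z)T]=[F(z)T],\qquad F\in\fk\fk,\ T\in\cT_{\fk\fk}.
\end{gather}
Its range commutes with all $U_a$. For $F\in\fg\fg$ and $T,T'\in\cT_\fg$ we have
\begin{gather}\label{eq_link}
\Lambda(T'^*F(z)T)=\sum_c\langle\Theta(F/H_g)[g_c(z)T],[g_c(z)T']\rangle .
\end{gather}
\end{prop}
\pf Since $H_k^2=\sum_{a,b}(k_ak_b)^2$, Lemma \ref{lemma_sym} gives
$$\norm{[H_k(z)T]}^2=\sum_{a,b}\norm{[(k_ak_b)(z)T]}^2,\qquad T\in\cT_{\fk\fk}.$$
Together with Lemma \ref{lemma_dense} this shows that (\ref{eq_theta}) defines a bounded operator. It commutes with $U_a$, and by Lemma \ref{lemma_sym} its adjoint is the operator belonging to $\overline F/H_k$.

Consider two fractions $F/H_k$ and $F'/H_l$. The vectors $[(H_kH_l)(z)T]$ with $T\in\cT_{\fk\fk\fl\fl}$ are dense by Lemma \ref{lemma_dense}. The two operators map such a vector to $[(FH_l)(z)T]$ and $[(F'H_k)(z)T]$, and their product maps it to $[(FF')(z)T]$. Hence $\Theta$ is well-defined, additive and multiplicative.

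It suffices to prove (\ref{eq_link}) for $F=g_ag_b$. Put $\Theta_{ab}=\Theta(g_ag_b/H_g)$. For $Z\in\cT_{\fg\fg}$ we have
$$\langle\Theta_{ab}[g_c(z)T],[H_g(z)Z]\rangle=\langle[g_c(z)T],[g_b(z)g_a(z)Z]\rangle .$$
Since $g_a(z)Z\in\cT_\fg$, this is symmetric in $b$ and $c$ by Lemma \ref{lemma_sym}. Therefore $\Theta_{ab}[g_c(z)T]=\Theta_{ac}[g_b(z)T]$. In particular,
$$\sum_c\Theta_{ac}[g_c(z)T']=\sum_c\Theta_{cc}[g_a(z)T']=[g_a(z)T'].$$
So the right hand side of (\ref{eq_link}) equals
$$\sum_c\langle[g_b(z)T],\Theta_{ac}[g_c(z)T']\rangle=\langle[g_b(z)T],[g_a(z)T']\rangle=\Lambda(T'^*F(z)T).$$
\epf

\section{A Positivstellensatz with invariant weights}\label{sect_arch}

Artin's theorem states that for each nonnegative real polynomial $F$ there are real polynomials $\kappa\neq0$ and $B_j$ with $\kappa^2F=\sum_jB_j^2$. The denominator $\kappa$ may have zeros. In the next proof we avoid them by a generic translation.

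\begin{lemma}\label{lemma_char}
Let $\chi:\cC\to\dC$ be a unital $*$-homomorphism and $g$ a frame of $\fg$. If $F\in\fg\fg$ is nonnegative on $\dR^{2d}$, then $\chi(F/H_g)\geq0$.
\end{lemma}
\pf For any frame $k$ the matrix $(\chi(k_ak_b/H_k))$ is real, symmetric and idempotent, and it has trace one. So it is a projection of rank one. Hence there is a nonzero real linear functional $\ell_k$ on the real polynomials in $\fk$ such that $\chi(PP'/H_k)=\ell_k(P)\ell_k(P')$.

We may assume $F\neq0$. Write $\kappa^2F=\sum_jB_j^2$ and let $k$ be a frame of $\fv(\kappa)$. The products $k_ag_b$ together with the nonzero derivatives $\partial^\beta B_j$ form a frame $l$ of an invariant space, and
$$H_l=H_kH_g+\sum_{j,\beta}(\partial^\beta B_j)^2.$$
Put $\lambda=\chi(H_kH_g/H_l)\geq0$. We translate Artin's identity by $u$, divide by $H_l$ and apply $\chi$. This gives
$$\lambda\,\ell_k(\tau_u\kappa)^2\,\chi(\tau_uF/H_g)=\sum_j\ell_l(\tau_uB_j)^2 .$$
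If $\lambda=0$, then $\ell_l$ vanishes on all translates of the $B_j$, and so on their derivatives. Then $1=\chi(H_l/H_l)=0$, which is absurd. Thus $\lambda>0$. The polynomial $u\mapsto\ell_k(\tau_u\kappa)$ is nonzero, since the translates of $\kappa$ span $\fv(\kappa)$. Therefore the polynomial $u\mapsto\chi(\tau_uF/H_g)$ is nonnegative on a dense set, and hence at $u=0$. \epf

\begin{thm}\label{thm_arch}
Let $g$ be a frame of an invariant space $\fg$. Suppose that $A$ is a hermitian $r\times r$ matrix with entries in $\fg(x)\fg(x)$ and that $\pi_0(A)$ is nonnegative on $\cS^r$. Then for each $\varepsilon>0$ there are finitely many rows $Y_j\in(\cX\fg)^r$ such that
$$A+\varepsilon\sigma_gI=\sum_jY_j^*Y_j.$$
\end{thm}
\pf We retain the notation of Section \ref{sect_ind}. By Lemma \ref{lemma_X}$(i)$, for each $Y\in\cM$ there is a $\lambda$ with $\lambda\sigma_gI-Y^*Y\in\cQ$. By polarization, $\sigma_gI$ is an order unit of the hermitian part of $\cL$. Assume that $A+\varepsilon\sigma_gI\notin\cQ$. The separation theorem for convex sets with an internal point yields a linear functional $L$ on $\cL$, nonnegative on $\cQ$, with $L(\sigma_gI)>0$ and $L(A+\varepsilon\sigma_gI)\leq0$. Thus $L(A)<0$. We shall prove that $L(A)\geq0$.

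Let $F_{\alpha\beta}\in\fg\fg$ be the symbol of $A_{\alpha\beta}$. Take $f\in C_c^\infty(\dR^{2d})$ and put $T_\alpha=E_\alpha\otimes f\in\cT_\fg$. By (\ref{eq_split}), (\ref{eq_link}) and (\ref{eq_cov}),
$$\int L(\tau_uA)|f(u)|^2du=\sum_{\alpha,\beta}\Lambda(T_\alpha^*A_{\alpha\beta}T_\beta)=\sum_c\Phi\big([g_c(z)T_1],\dots,[g_c(z)T_r]\big),$$
where
$$\Phi(\psi_1,\dots,\psi_r)=\sum_{\alpha,\beta,\gamma}\frac1{\gamma!}\big\langle\Theta(\partial^\gamma F_{\alpha\beta}/H_g)D^\gamma\psi_\beta,\psi_\alpha\big\rangle,\qquad\psi_\alpha\in\cK^\infty.$$
We claim that $\Phi\geq0$. By the Stone--von Neumann theorem, $\cK=\cK_0\otimes L^2(\dR^d)$ with $D_j=1\otimes\pi_0(x_j)$. Since $\Theta$ commutes with the Weyl operators, $\Theta=\Theta_0\otimes1$. The Hermite expansion of a smooth vector converges in all graph norms of polynomials in the $D_j$. So we may assume that $\psi_\alpha=\sum_n\psi_\alpha^n\otimes e_n$ is a finite sum, where the $e_n$ are the Hermite functions. Then
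$$\Phi(\psi_1,\dots,\psi_r)=\sum_{\alpha,n,\beta,m}\langle\Theta_0(C_{\alpha n,\beta m}/H_g)\psi_\beta^m,\psi_\alpha^n\rangle,$$
where, by (\ref{eq_taylor}),
$$C_{\alpha n,\beta m}(v)=\sum_\gamma\frac1{\gamma!}\partial^\gamma F_{\alpha\beta}(v)\langle\pi_0(x^\gamma)e_m,e_n\rangle=\langle\pi_0(\tau_vA_{\alpha\beta})e_m,e_n\rangle .$$
The finite matrix $C$ has entries in $\fg\fg$. It is positive semidefinite at each $v\in\dR^{2d}$, because $\pi_0(\tau_vA)$ is unitarily equivalent to $\pi_0(A)$. Apply Lemma \ref{lemma_char} to the polynomials $\mu^*C\mu$, where $\mu$ is a constant vector. It follows that each character of the commutative $C^*$-algebra generated by $\Theta_0(\cC)$ maps the matrix $\Theta_0(C/H_g)$ to a positive semidefinite matrix. Hence $\Theta_0(C/H_g)\geq0$, and the claim is proved.

So $\int L(\tau_uA)|f(u)|^2du\geq0$ for all $f$. As $L(\tau_uA)$ is a polynomial in $u$, we conclude that $L(A)\geq0$. \epf

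\section{Stably positive elements}\label{sect_stable}

\begin{defn}
A hermitian element $c\neq0$ of $\cW$ is \textit{stably positive} if there is a $\delta>0$ such that $c\pm\delta\partial^\beta c\in\cW_+$ for all multi-indices $\beta$.
\end{defn}

A stably positive element need not dominate any weight $\sigma_g$ to which Theorem \ref{thm_arch} applies. We have to use a quotient of two weights instead, and the next two lemmas provide it.

For a polynomial $P$ with coefficients in a commutative algebra, let $\langle P\rangle$ be the linear span of its coefficients. The Dedekind--Mertens lemma (see \cite{ag}, \cite{coq}) states that
\begin{gather}\label{eq_dm}
\langle P\rangle^{m+1}\langle P'\rangle=\langle P\rangle^m\langle PP'\rangle\quad\mbox{for all sufficiently large}\ m.
\end{gather}
The case of several indeterminates reduces to that of one by the substitution $u_j\mapsto t^{n^j}$ with large $n$.

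\begin{lemma}\label{lemma_dm}
Let $f\neq0$ be a nonnegative polynomial on $\dR^{2d}$. Then there are an invariant space $\fh$ and nonzero real polynomials $G_1,\dots,G_s$ such that, with $\fg=\sum_j\fv(G_j)$,
$$\sum_jG_j^2\in\fh\,\fh\,\fv(f)\subseteq\fg\,\fg.$$
\end{lemma}
\pf Write $\kappa^2f=\sum_jB_j^2$ with nonzero real polynomials and put $\fk=\fv(\kappa)$. The coefficients of $F(v+u)$, regarded as a polynomial in $u$, span $\fv(F)$. So two applications of (\ref{eq_dm}) give, for large $m$,
$$\fk^{2m+2}\fv(f)=\fk^{2m+1}\fv(\kappa f)=\fk^{2m}\fv(\kappa^2f).$$
Put $\fh=\fk^{m+1}$, choose a real basis $(l_i)$ of $\fk^m$, and take for the $G$'s all products $l_iB_j$. Their sum of squares is $(\sum_il_i^2)\kappa^2f$, which lies in $\fh\fh\fv(f)$. Since $\fk^m$ is stable under translations, $\fg=\fk^m\sum_j\fv(B_j)$. Finally, $\fv(\kappa^2f)\subseteq\sum_j\fv(B_j)\fv(B_j)$, so $\fk^{2m}\fv(\kappa^2f)\subseteq\fg\fg$. \epf

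\begin{lemma}\label{lemma_faith}
Let $G_j$ and $\fg$ be as in Lemma \ref{lemma_dm}. Suppose that a linear functional $L'$ on $\fg(x)\fg(x)$ satisfies $L'(a^*a)\geq0$ for $a\in\fg(x)$ and vanishes on $\fv(\sum_jG_j^2)(x)$. Then $L'=0$.
\end{lemma}
\pf Let $\cW'$ be the Weyl algebra with hermitian generators $\eta_j$ and relations $[\eta_j,\eta_k]=-i\omega_{jk}$. It has a faithful positive functional $\phi$, for instance a thermal state. The elements $x_j+\eta_j$ of $\cW\otimes\cW'$ commute, so
$$\Big(\sum_jG_j^2\Big)(x+\eta)=\sum_jG_j(x+\eta)^2.$$
Expand both sides by (\ref{eq_taylor}) and apply $\mathrm{id}\otimes\phi$. The left hand side becomes an element of $\fv(\sum_jG_j^2)(x)$. The right hand side becomes
$$\sum_j\sum_{\beta,\gamma}\frac{\phi(\eta^\beta\eta^\gamma)}{\beta!\,\gamma!}\,(\partial^\beta G_j)(x)\,(\partial^\gamma G_j)(x).$$
The matrix $(\phi(\eta^\beta\eta^\gamma))$ is positive definite. Hence $L'((\partial^\beta G_j)(x)^2)=0$ for all $j$ and $\beta$. The Cauchy--Schwarz inequality now gives $L'=0$. \epf

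We can now prove the main result.

\begin{thm}\label{thm_main}
Let $d\in\dN$ and let $c\in\cW(d)$ be stably positive. Then $c\in\sum\cA^2$. Consequently there is a nonzero $s\in\cW(d)$ such that $s^*cs\in\sum\cW(d)^2$.
\end{thm}
\pf Let $F$ be the symbol of $c$ and $\fv=\fv(F)$. Fix a unit vector $\varphi\in\cS$ and put $f(v)=\langle\pi_0(\tau_vc)\varphi,\varphi\rangle$. This is a nonnegative polynomial. By (\ref{eq_taylor}), $f$ is the sum of $F$ and a linear combination of proper derivatives of $F$, so $\fv(f)=\fv$. Choose $\fh$, $G_j$ and $\fg$ for $f$ by Lemma \ref{lemma_dm}, and choose frames $h$ of $\fh$ and $g$ of $\fg$. Put
$$w_\alpha=h_\alpha(x)\sigma_h^{-1}\in\cX_\fh,\qquad \cY=\sum_\alpha\cX\fg\,w_\alpha,\qquad e=\sum_\alpha w_\alpha^*\sigma_gw_\alpha .$$
Let $\cQ'$ be the cone of finite sums of elements $y^*y$ with $y\in\cY$. By Lemma \ref{lemma_X}$(i)$, $e$ is an order unit of the hermitian part of $\cY^*\cY$ for this cone.

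Since $\sum_\alpha h_\alpha(x)w_\alpha=1$ and $\cX\fh=\fh\cX$, each $b\in\cX$ can be written as
\begin{gather}\label{eq_b}
b=\sum_\alpha h_\alpha(x)y_\alpha,\qquad y_\alpha\in\sum_\beta\cX w_\beta .
\end{gather}
Note that $\cX\fg\,y_\alpha\subseteq\cY$. As $\fh\fv\fh\subseteq\fg\fg$, it follows that $\cX\fv\cX\subseteq\cY^*\cY$. In particular $c\in\cY^*\cY$.

Assume that $c\notin\cQ'$. Then there is a linear functional $L$ on $\cY^*\cY$, nonnegative on $\cQ'$, such that $L(e)=1$ and $L(c)\leq0$.

Let $a\in\fv(x)\cap\cW_+$. The matrix $A=(h_\alpha(x)\,a\,h_\beta(x))$ has entries in $\fg\fg$, and $\pi_0(A)\geq0$. We apply Theorem \ref{thm_arch} and multiply the resulting identity on the right by the column $(y_\alpha)$ from (\ref{eq_b}) and on the left by its adjoint. This gives
$$b^*ab+\varepsilon\sum_\alpha y_\alpha^*\sigma_gy_\alpha\in\cQ'\quad\mbox{for all}\ \varepsilon>0.$$
Therefore $(b,b')\mapsto L(b'^*ab)$ is a positive semidefinite form on $\cX$.

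Now take $a=c\pm\delta\partial^\beta c$. We get $L(c)\pm\delta L(\partial^\beta c)\geq0$. Since $L(c)\leq0$, we have $L(a)=0$ for each of these elements $a$. By the Cauchy--Schwarz inequality, $L(ab)=0$ for all $b\in\cX$. These elements $a$ span $\fv(x)$, and $\cX\fv\cX=\fv\cX$ by Lemma \ref{lemma_X}$(iii)$. Thus $L$ vanishes on $\cX\fv\cX$.

Define $L'(a)=\sum_\alpha L(w_\alpha^*aw_\alpha)$ for $a\in\fg\fg$. Since $w_\alpha^*\fh$ and $\fh w_\alpha$ are contained in $\cX$, the functional $L'$ vanishes on $\fh\fv\fh$. This invariant space contains $\fv(\sum_jG_j^2)$. By Lemma \ref{lemma_faith}, $L'=0$, which contradicts $L'(\sigma_g)=L(e)=1$.

Hence $c=\sum_jy_j^*y_j$ with $y_j\in\cA$. We map this identity to the skew field of fractions of the Ore domain $\cW$ by Proposition \ref{prop_A}. There the $y_j$ have a common denominator, say $y_j=b_js^{-1}$ with $b_j,s\in\cW$. Then $s^*cs=\sum_jb_j^*b_j$. \epf

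\noindent\textbf{Remark.} A strictly positive elliptic element of degree $2m$ dominates a positive multiple of $(1+N)^m$, by G\r{a}rding's inequality. So it is stably positive, and Theorem \ref{thm_main} gives (\ref{eq_artin}) for the elements considered in \cite{s2}, for odd $m$ as well.

\section{Applications and examples}\label{sect_appl}

The first application shows that stable positivity is the typical case.

\begin{prop}\label{prop_int}
Let $\Pi\subseteq\cW_+$ be a finite-dimensional convex set which is stable under all $\tau_u$. Then each nonzero element of the relative interior of $\Pi$ is stably positive.
\end{prop}
\pf Let $c$ be such an element. The span of all differences of elements of $\Pi$ is stable under translations and contains each $\tau_uc-c$. So it contains $\partial^\beta c$ for all $\beta\neq0$. Only finitely many of these are nonzero. Hence $c\pm\delta\partial^\beta c\in\Pi$ for all $\beta\neq0$ and some $\delta\in(0,1)$. \epf

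\begin{cor}\label{cor_symbol}
Let $f\neq0$ be a nonnegative form of degree $2m$ on $\dR^{2d}$. Let $\Pi_f$ be the convex set of all $c\in\cW_+$ of degree $2m$ with principal symbol $f$. Then (\ref{eq_artin}) holds on the relative interior of $\Pi_f$. In particular, it holds on a dense relatively open subset of $\Pi_f$ of full measure.
\end{cor}
\pf Translations do not change the principal symbol. So Proposition \ref{prop_int} and Theorem \ref{thm_main} apply. \epf

The set $\Pi_f$ is not empty, since it contains the anti-Wick quantization of $f$. Instead of the principal symbol one may prescribe any invariant space, for instance by a set of monomials which is closed under taking divisors.

Next we describe the whole cone $\cW_+$. For $c\in\cW$ and $t>0$ define the Gaussian average
$$c_t=(4\pi t)^{-d}\int\tau_u(c)\,e^{-|u|^2/4t}du=e^{t\Delta}c,\qquad\Delta=\sum_j\partial_j^2 .$$
The degree of $c_t-c$ is at most $\deg c-2$, and $c_t\to c$ as $t\to0$.

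\begin{thm}\label{thm_char}
Let $m\in\dN$. For a hermitian element $c\in\cW(d)$ of degree at most $2m$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $c\in\cW_+$,
\item[$(ii)$] $c_t\in\sum\cA^2$ for all $t>0$,
\item[$(iii)$] $c+\varepsilon(1+N)^{m-1}\in\sum\cA^2$ for all $\varepsilon>0$.
\end{enumerate}
If these conditions hold, the elements in $(ii)$ and $(iii)$ satisfy (\ref{eq_artin}).
\end{thm}
\pf By Proposition \ref{prop_A}, elements of $\sum\cA^2$ are nonnegative on $\cS$. Letting $t\to0$ or $\varepsilon\to0$, we see that $(ii)$ and $(iii)$ each imply $(i)$.

Suppose that $c\in\cW_+$. For $(ii)$ we may assume $c\neq0$. Let $\Pi$ be the convex hull of the translates of $c$. An affine function which is nonnegative on $\Pi$ and vanishes at $c_t$ vanishes at every $\tau_uc$. So $c_t$ is a relative interior point of $\Pi$, and it is stably positive by Proposition \ref{prop_int}.

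For $(iii)$ put $M=(1+N)^{m-1}$. In $\pi_0$, each hermitian element of degree at most $2m-2$ is bounded above and below by multiples of $M$. This applies to all derivatives of $M$ and to $\partial^\beta c$ for $|\beta|\geq2$. The translates of $c$ by plus or minus the $j$-th unit vector are nonnegative, and they equal $c\pm\partial_jc$ up to terms of degree at most $2m-2$. Hence $c+\lambda M\pm\partial_jc\in\cW_+$ for some $\lambda>0$. It follows that $c+\varepsilon M$ is stably positive. In both cases Theorem \ref{thm_main} applies. \epf

For our next result no perturbation is needed. We realize $\pi_0$ on the Bargmann space of entire functions on $\dC^d\cong\dR^{2d}$. The \textit{anti-Wick quantization} of a polynomial $f$ is the element $T_f\in\cW$ determined by
$$\langle\pi_0(T_f)\varphi,\varphi\rangle=\pi^{-d}\int f(\zeta)\,|\varphi(\zeta)|^2e^{-|\zeta|^2}d\zeta .$$
It has principal symbol equal to the leading form of $f$, and $\partial^\beta T_f=T_{\partial^\beta f}$.

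\begin{thm}\label{thm_wick}
If $f\neq0$ is a nonnegative polynomial on $\dR^{2d}$, then $T_f$ is stably positive. Hence $T_f\in\sum\cA^2$, and $T_f$ satisfies (\ref{eq_artin}).
\end{thm}
\pf We use the method of good and bad balls known from sampling inequalities \cite{lue}. Put $\tilde f=\sum_\beta|\partial^\beta f|$ and $W=|\varphi|^2e^{-|\zeta|^2}$, where $\varphi$ is in the domain of $\pi_0$. It suffices to bound $\int\tilde fW$ by a constant multiple of $\int fW$. All constants below are independent of $\varphi$.

Let $B(u,R)$ denote a ball and define
$$I(u)=\int_{B(u,1)}W,\qquad M(u)=\sup_{B(u,2)}W.$$
The values of $\tilde f$ at points of bounded distance are comparable, by Taylor's formula. So $\int\tilde fI$ is comparable to $\int\tilde fW$. The mean value inequality for holomorphic functions bounds $M(u)$ by a constant multiple of $\int_{B(u,3)}W$. Hence $\int\tilde fM\leq K\int\tilde fI$ for some constant $K$. The set $\Omega=\{u:M(u)\leq2KI(u)\}$ therefore carries at least half of $\int\tilde fI$.

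We claim that there is a $\delta>0$ such that
$$\int_{B(u,1)}fW\geq\delta\tilde f(u)I(u)\qquad\mbox{for}\ u\in\Omega.$$
The class of functions $W$ is invariant under translations. So we may assume that $u=0$ and $\tilde f(0)=I(0)=1$, provided $f$ is allowed to vary over nonnegative polynomials of bounded degree. These polynomials form a compact set, and the functions $\varphi$ with $M(0)\leq2K$ form a normal family on $B(0,2)$. If the claim were false, a limit would give a nonnegative polynomial $f\neq0$ and a holomorphic function $\varphi\neq0$ with $\int_{B(0,1)}fW=0$. This is impossible. Integrating the claimed inequality over $\Omega$ completes the proof. \epf

In particular, the element of Example \ref{exam_intro} satisfies (\ref{eq_artin}). Our last example shows that the values $t=0$ and $\varepsilon=0$ cannot be admitted in Theorem \ref{thm_char}.

\begin{exam}\label{exam_boundary}
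Let $d\geq3$ and $c=q_1^4q_2^2+q_1^2q_2^4+q_3^6-3q_1^2q_2^2q_3^2\in\cW_+$. We show that $c\notin\sum\cA^2$.

Let $\theta_1,\dots,\theta_d$ and $t$ be central hermitian indeterminates. Let $\cO$ be the local ring of $\dC(\theta)[q]$ at $q=0$, and let $\cO[p]$ be the ring of differential operators with coefficients in $\cO$. The substitution $p_j\mapsto p_j+\theta_j/t$ is a $*$-homomorphism of $\cW$ into the ring of Laurent series $\cO[p]((t))$.

Let $k$ be a frame. Let $n$ be the largest degree in $p$ of its members, and let $k_a'$ be the part of $k_a$ of degree $n$ in $p$. The $k_a'$ span a nonzero space which is stable under translations in $q$. So they do not all vanish at $q=0$, and the leading coefficient $\sum_ak_a'(q,\theta)^2$ of the image of $\sigma_k$ is a unit of $\cO$. Hence our homomorphism extends to $\cA$.

Suppose that $c\in\sum\cA^2$. Leading terms cannot cancel in a sum of hermitian squares. We take successively the lowest power of $t$, the highest order in $p$, and the lowest degree in $q$. This expresses $c$ as a sum of squares of forms over $\dR(\theta)$. Specializing $\theta$, we obtain the Motzkin form as a sum of squares of real forms, which is a contradiction.

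By Artin's theorem, $c$ does satisfy (\ref{eq_artin}). So it is not a counterexample to the problem of Savchuk and Schm\"udgen, but it shows that the remaining boundary case requires other denominators than the $\sigma_k$. \edex
\end{exam}

\begin{thebibliography}{99}

\bibitem{ag} J.\,T. Arnold and R. Gilmer, \textit{On the contents of polynomials}, Proc. Amer. Math. Soc. \textbf{24} (1970), 556--562.

\bibitem{artin} E. Artin, \textit{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 100--115.

\bibitem{bk} S.\,L. Braunstein and H.\,J. Kimble, \textit{Teleportation of continuous quantum variables}, Phys. Rev. Lett. \textbf{80} (1998), 869--872.

\bibitem{cim} J. Cimpri\v c, \textit{Maximal quadratic modules on $*$-rings}, Algebr. Represent. Theory \textbf{11} (2008), 83--91; arXiv:0807.5011.

\bibitem{coq} T. Coquand, \textit{A direct proof of the Dedekind--Mertens lemma}, note, 2006.

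\bibitem{fol} G.\,B. Folland, \textit{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{lue} D.\,H. Luecking, \textit{Inequalities on Bergman spaces}, Illinois J. Math. \textbf{25} (1981), 1--11.

\bibitem{nav} M. Navascu\'es, A. Garc\'ia-S\'aez, A. Ac\'in, S. Pironio and M.\,B. Plenio, \textit{A paradox in bosonic energy computations via semidefinite programming relaxations}, New J. Phys. \textbf{15} (2013), 023026.

\bibitem{pv} M. Putinar and F.-H. Vasilescu, \textit{Solving moment problems by dimensional extension}, Ann. of Math. \textbf{149} (1999), 1087--1107.

\bibitem{rief} M.\,A. Rieffel, \textit{Deformation quantization for actions of $\dR^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no. 506.

\bibitem{ss1} Yu. Savchuk and K. Schm\"udgen, \textit{Unbounded induced representations of $*$-algebras}, arXiv:0806.2428.

\bibitem{ss2} Yu. Savchuk and K. Schm\"udgen, \textit{Positivstellens\"atze for algebras of matrices}, Linear Algebra Appl. \textbf{436} (2012), 758--788; arXiv:1004.1529.

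\bibitem{s1} K. Schm\"udgen, \textit{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, 1990.

\bibitem{s2} K. Schm\"udgen, \textit{A strict Positivstellensatz for the Weyl algebra}, Math. Ann. \textbf{331} (2005), 779--794; arXiv:math/0403076.

\bibitem{s3} K. Schm\"udgen, \textit{Noncommutative real algebraic geometry -- some basic concepts and first ideas}, arXiv:0709.3170.

\bibitem{s4} K. Schm\"udgen, \textit{Algebras of fractions and strict Positivstellens\"atze for $*$-algebras}, J. Reine Angew. Math. \textbf{647} (2010), 57--86; arXiv:0903.2708.

\bibitem{wer} R. Werner, \textit{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\end{thebibliography}

\end{document}
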